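\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[british]{babel}

\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}{Conjecture}

\title{Packing spanning graphs by local corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Ferber, Lee, and Mousset proved that, for large $n$, bounded-degree graphs
  of order at most $n$ from a separable family pack into $K_n$ whenever they
  have at most $(1-\epsilon)\binom n2$ edges in total. We give a short,
  self-contained proof. It does not use separability, so it also reproves the
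  extension to all bounded-degree graphs due to Kim, K\"uhn, Osthus, and
  Tyomkyn.

  Each graph is placed at random and corrected by a local rule, and the
  remaining conflicts are removed by exchanging pairs of vertices. The only
  external tool is the Azuma--Hoeffding inequality.
\end{abstract}

\section{Introduction}

Graphs $G_1,\dotsc,G_t$ \emph{pack} into a host graph if the host contains
pairwise edge-disjoint copies of them. When all the $G_i$ are equal to one
fixed graph and the host is a large complete graph, a theorem of
Wilson~\cite{wilson} shows that only divisibility can prevent a packing that
uses every edge. Different methods are needed when the $G_i$ have as many
vertices as the host. Much of the work in this direction was prompted by the
following conjecture~\cite{gl}.

\begin{conjecture}[Tree Packing Conjecture]\label{conj:tpc}
  If $T_i$ is a tree on $i$ vertices for each $1\leq i\leq n$, then
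  $T_1,\dotsc,T_n$ pack into $K_n$.
\end{conjecture}

B\"ottcher, Hladk\'y, Piguet, and Taraz~\cite{bhpt} proved an approximate
version: for large $n$, bounded-degree trees with at most $(1-\epsilon)n$
vertices each and at most $(1-\epsilon)\binom n2$ edges in total pack into
$K_n$. Messuti, R\"odl, and Schacht~\cite{mrs} passed from trees to families
of the following kind, which include all non-trivial minor-closed families.

\begin{definition}[separable]
  A family $\mathcal G$ of graphs is \emph{separable} if for each $\delta>0$
  there is a $K$ such that every $G\in\mathcal G$ has a set $S$ of at most
  $\delta v(G)$ vertices for which no component of $G-S$ has more than $K$
  vertices.
\end{definition}

Both results leave a linear number of spare vertices for each graph. Ferber,
Lee, and Mousset showed that this is unnecessary.

\begin{theorem}[Ferber, Lee, and Mousset~\cite{flm}]\label{thm:flm}
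  For every separable family $\mathcal G$ and all $\epsilon,\Delta>0$ there is
  an $n_0$ with the following property. If $n\geq n_0$, and
  $G_1,\dotsc,G_t\in\mathcal G$ satisfy $v(G_i)\leq n$ and
  $\Delta(G_i)\leq\Delta$ for all $i$ and
  $\sum_i e(G_i)\leq(1-\epsilon)\binom n2$, then $G_1,\dotsc,G_t$ pack into
  $K_n$.
\end{theorem}

The purpose of this paper is to give a simple proof of Theorem~\ref{thm:flm}.
Separability plays no part in it, and we obtain the following stronger
statement, first proved by Kim, K\"uhn, Osthus, and Tyomkyn~\cite{kkot}.

\begin{theorem}\label{thm:main}
  For all $\epsilon,\Delta>0$ there is an $n_0$ with the following property.
  If $n\geq n_0$, and $G_1,\dotsc,G_t$ are any graphs with $v(G_i)\leq n$ and
  $\Delta(G_i)\leq\Delta$ for all $i$ and
  $\sum_i e(G_i)\leq(1-\epsilon)\binom n2$, then $G_1,\dotsc,G_t$ pack into
  $K_n$.
\end{theorem}

The proof in~\cite{flm} combines the main theorem of~\cite{mrs} with the
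Pippenger--Spencer theorem, a vector-balancing lemma, and the local resilience
of random graphs. Kim, K\"uhn, Osthus, and Tyomkyn run a nibble on top of a
randomised embedding algorithm in the style of the blow-up lemma. The shorter
proof of Ehard and Joos~\cite{ej} uses pseudorandom hypergraph matchings and the
blow-up lemma. Allen, B\"ottcher, Hladk\'y, and Piguet~\cite{abhp} analyse a
random greedy embedding vertex by vertex, and finish with matchings in a
reservoir of edges. These last three papers prove more than
Theorem~\ref{thm:main}: they allow other host graphs and, in the case
of~\cite{abhp}, unbounded degrees.

Our main simplification is to embed each graph by a \emph{local} rule. We place
it by a uniformly random bijection and then permute its vertices greedily inside
blocks of constant size. What happens at a given edge of the host then depends
only on a random sample of boundedly many vertices, and in a quasirandom host
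such a sample looks like a binomial random graph. So all available edges are
used with nearly the same probability, and we never have to compute that
probability. The greedy rule only has to be analysed in $G(n,p)$, where this
takes a few lines. We need no reservoir and no matching theorem. The proof is
also a randomised polynomial-time algorithm, as asked for in~\cite{flm}.

Several ingredients come from earlier work. The closest is~\cite{abhp}, where
the graphs are also embedded one at a time while martingales control the common
neighbourhoods in the unused graph. Embedding a single graph so that edges are
used almost uniformly is central to~\cite{kkot} as well. Splitting a graph by a
colouring of its square goes back to R\"odl and Ruci\'nski~\cite{rr}, and random
clusters of constant size were used to construct spread embeddings
in~\cite{blm,kmp}. Our final step is the vertex exchange of Sauer and
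Spencer~\cite{ss}, combined with a rule for avoiding overused vertices as
in~\cite{flm,mrs}. Greedy repair of collisions already appears in~\cite{bhpt}.

For exact results, including the proof of Conjecture~\ref{conj:tpc} for
bounded-degree trees and large $n$ by Joos, Kim, K\"uhn, and
Osthus~\cite{jkko}, we refer to B\"ottcher's survey~\cite{survey}.

\subsection*{Notation}

For a graph $G$, we write $N_G(v)$ for the neighbourhood of $v$ and
$N_G[v]=N_G(v)\cup\{v\}$. For a vertex set $X$, we let
$N_G[X]=\bigcup_{v\in X}N_G[v]$, and we let $N^*_G(X)$ be the set of vertices
adjacent to all members of $X$. The subgraphs induced on $X$ and on its
complement are $G[X]$ and $G-X$. As usual, $G(n,p)$ is the binomial random
graph, and a.a.s.\ means with probability tending to $1$ as $n\to\infty$.

\section{Preliminaries}

We use two standard forms of the Azuma--Hoeffding inequality
(see~\cite{mcdiarmid}). The second comes from the martingale that reveals a
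bijection one value at a time.

\begin{lemma}[Azuma--Hoeffding]\label{lemma:azuma}
  Let $Y_0,\dotsc,Y_t$ be random variables, where $Y_j$ is determined by the
  first $j$ steps of a random process and $|Y_j-Y_{j-1}|\leq c$. Let $d_j$, the
  \emph{drift} in step $j$, be the expectation of $Y_j-Y_{j-1}$ conditional on
  the first $j-1$ steps. Then for all $s>0$,
  \[ \pr\bigl[\,|Y_t-Y_0-(d_1+\dotsb+d_t)|\geq s\,\bigr]\leq 2e^{-s^2/(8c^2t)}. \]
\end{lemma}

\begin{lemma}\label{lemma:perm}
  Let $g$ be a uniformly random bijection between two sets of size $n$, and let
  $Z=Z(g)$ change by at most $c$ when two values of $g$ are interchanged. Then
  $\pr[\,|Z-\e Z|\geq s\,]\leq 2e^{-s^2/(2c^2n)}$ for all $s>0$.
\end{lemma}

We measure quasirandomness by common neighbourhoods.

\begin{definition}
  For a graph $\Gamma$ on $n$ vertices, $p\in(0,1]$, and $L\in\mathbb N$, let
  \[ \xi_L(\Gamma,p):=\frac1n+\max_{X\subseteq V(\Gamma),\,|X|\leq L}
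     \left|\frac{|N^*_\Gamma(X)|}{n}-p^{|X|}\right|. \]
\end{definition}

\begin{lemma}[Sampling]\label{lemma:sampling}
  Let $r\leq k\leq L+1\leq n$, let $\Gamma$ have $n$ vertices, and put
  $\xi=\xi_L(\Gamma,p)$. Fix distinct vertices $v_1,\dotsc,v_r$ and extend them
  uniformly at random to a sequence $v_1,\dotsc,v_k$ of distinct vertices. Then
  the indicators of the events $v_iv_j\in E(\Gamma)$, for $i<j$ and $j>r$, are
  jointly within total variation distance $O_L(\xi)$ of independent
  Bernoulli$(p)$ variables.
\end{lemma}

\begin{proof}
  Suppose that $X=\{v_1,\dotsc,v_{j-1}\}$ has been chosen, and let
  $Y\subseteq X$. By inclusion--exclusion, the proportion of vertices outside
  $X$ whose neighbourhood in $X$ is exactly $Y$ is
  $p^{|Y|}(1-p)^{|X\setminus Y|}+O_L(\xi)$. Multiply these estimates for
  $j=r+1,\dotsc,k$.
\end{proof}

The last lemma provides the local rule. Given a graph $H$ of available pairs,
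the rule produces a copy $F(H)$ of $G$ that lies in $H$ except at a set $S(H)$
of faulty vertices. The proof, a short greedy argument, is in
Section~\ref{sec:local}.

\begin{lemma}[Local rule]\label{lemma:local}
  For all $\epsilon,\delta\in(0,1)$ and $\Delta\in\mathbb N$ there is an
  $L\geq\Delta$ such that the following holds for large $n$. Let $G$ be a graph
  on $n$ vertices with $\Delta(G)\leq\Delta$. Then there are sets
  $D(a)\subseteq V(G)$ for $a\in V(G)$, and a rule assigning to each graph $H$
  on $V(G)$ a copy $F(H)$ of $G$ on $V(G)$ and a set $S(H)\subseteq V(G)$, such
  that, with $T(H):=N_{F(H)}[S(H)]$:
  \begin{enumerate}[(i)]
    \item $F(H)-S(H)$ is a subgraph of $H$;
    \item $|D(a)|\leq L$, and $b\in D(a)$ if and only if $a\in D(b)$;
    \item $N_{F(H)}[a]\subseteq D(a)$, and $H[D(a)]$ determines both
      $N_{F(H)}(a)$ and whether $a\in T(H)$;
    \item if $H\sim G(n,p)$ with $p\geq\epsilon$, then $\e|T(H)|\leq\delta n$.
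  \end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}

We may assume that $\epsilon<1$ and $\Delta\in\mathbb N$. Put
\[ \delta:=\Bigl(\frac{\epsilon^{2\Delta}}{100\Delta^2}\Bigr)^2, \]
take $L$ from Lemma~\ref{lemma:local}, and let $n$ be large. All implicit
constants depend only on $\epsilon$ and $\Delta$. Write $V=V(K_n)$.

There are two phases. In the first, we place copies of $G_1,\dotsc,G_t$ that
are edge-disjoint except at a few faulty vertices. In the second, we exchange
each faulty vertex with a suitable partner, using the edges that are left over.

\subsection{Preparations}

As in~\cite{flm}, we first merge small graphs. Delete all isolated vertices. As
long as two of the graphs have at most $n/4$ edges each, and hence at most $n/2$
vertices each, replace them by their disjoint union. Then add isolated vertices
so that all graphs have order $n$. It suffices to pack the new graphs. At most
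one of them has at most $n/4$ edges, so we may assume that $t\leq 2n$ and
$v(G_i)=n$ for all $i$.

Apply Lemma~\ref{lemma:local} to each $G_i$. Whenever $i$ is fixed, the symbols
$D$, $F$, $S$, and $T$ refer to the rule for $G_i$. We define numbers $p_i$
that will describe the density of the unused graph. Let $p_0=1$. Given
$p_{i-1}$, let $H^*\sim G(n,p_{i-1})$ be a random graph on $V(G_i)$, and put
\begin{equation}\label{eq:alpha}
  \alpha_i:=\frac{\e\bigl[e(F(H^*)\cap H^*)\bigr]}{p_{i-1}\binom n2},
  \qquad p_i:=(1-\alpha_i)p_{i-1}.
\end{equation}
Since $0\leq p_{i-1}-p_i\leq e(G_i)/\binom n2$, we have
\[ p_i\geq\epsilon\quad\text{and}\quad\alpha_i=O(1/n)\qquad\text{for all $i$}. \]

\subsection{Phase I: packing with few faults}

Let $\Gamma_0=K_n$. In step $i=1,\dotsc,t$, choose a uniformly random bijection
$g\colon V(G_i)\to V$, independently of the earlier steps. Let $H$ be the graph
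on $V(G_i)$ in which $ab$ is an edge if $g(a)g(b)\in E(\Gamma_{i-1})$. Let
$F_i$, $S_i$, and $T_i$ be the images under $g$ of $F(H)$, $S(H)$, and $T(H)$.
Obtain $\Gamma_i$ from $\Gamma_{i-1}$ by deleting all edges that lie in $F_i$.

Each $F_i$ is a copy of $G_i$. Put $R:=\Gamma_t$, and note that $R$ contains no
edge of any $F_i$. By Lemma~\ref{lemma:local}(i) we have
$F_i-S_i\subseteq\Gamma_{i-1}$, so
\begin{equation}\label{eq:disjoint}
  F_1-S_1,\ \dotsc,\ F_t-S_t,\ R\quad\text{are pairwise edge-disjoint.}
\end{equation}
Write $\xi_i:=\xi_L(\Gamma_i,p_i)$. The first claim describes a single step,
whatever the outcome of the earlier ones.

\begin{claim}\label{claim:step}
  Condition on the first $i-1$ steps, and write $\Gamma,p,\xi$ for
  $\Gamma_{i-1},p_{i-1},\xi_{i-1}$. For all distinct $u,v,w\in V$:
  \begin{enumerate}[(1)]
    \item $\pr[v\in T_i]\leq\delta+O(\xi)$;
    \item $\pr[uv\in E(F_i)]=\alpha_i+O(\xi/n)$, provided that $uv\in E(\Gamma)$;
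    \item $\pr[uv,vw\in E(F_i)]=O(n^{-2})$;
    \item $\pr[N_{F_i}(v)\subseteq N_\Gamma(u)]\geq p^\Delta-O(\xi)$.
  \end{enumerate}
\end{claim}

\begin{proof}
  Let $H^*\sim G(n,p)$. The vertex $a=g^{-1}(v)$ is uniformly distributed. Given
  $a$, Lemma~\ref{lemma:local}(iii) shows that all four events depend only on
  the restriction of $g$ to $D(a)$.

  (1) Given $g(a)=v$, Lemma~\ref{lemma:sampling} shows that the law of $H[D(a)]$
  is within $O(\xi)$ of that of $H^*[D(a)]$. So $v\in T_i$ with probability
  $\pr[a\in T(H^*)]+O(\xi)$. Average over $a$ and use
  Lemma~\ref{lemma:local}(iv).

  (2) The event requires that $u=g(b)$ for some $b\in D(a)$. Given $g(a)=v$ and
  $g(b)=u$, Lemma~\ref{lemma:sampling} shows that the law of $H[D(a)]$ is within
  $O(\xi)$ of that of $H^*[D(a)]$ conditioned on $ab\in E(H^*)$. Hence
  \[ \pr[uv\in E(F_i)]=\frac1{n(n-1)}\sum_a\sum_{b\in D(a)\setminus\{a\}}
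     \left(\frac{\pr[ab\in E(F(H^*)\cap H^*)]}{p}+O(\xi)\right). \]
  There are at most $Ln$ terms, and every edge of $F(H^*)\cap H^*$ is counted
  twice. By~\eqref{eq:alpha}, the right-hand side is $\alpha_i+O(\xi/n)$.

  (3) Given $a$, the event requires both $u$ and $w$ to lie in $g(D(a))$, which
  has probability $O(n^{-2})$.

  (4) Given $a$, we have $u\notin g(D(a))$ with probability $1-O(1/n)$. Condition
  on this too, and apply Lemma~\ref{lemma:sampling} to $\{u\}\cup g(D(a))$, with
  $u$ and $v$ fixed. Up to an error of $O(\xi)$, the pairs joining $u$ to
  $g(D(a))\setminus\{v\}$ are edges of $\Gamma$ with probability $p$,
  independently of each other and of $H[D(a)]$. The graph $H[D(a)]$ determines
  which of these pairs are needed, and at most $\Delta$ are.
\end{proof}

We will apply Lemmas~\ref{lemma:azuma} and~\ref{lemma:perm} polynomially many
times, always with $c=O(1)$ and $s=n^{2/3}$. Each application fails with
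probability $e^{-\Omega(n^{1/3})}$, so a.a.s.\ none of them fails.

\begin{claim}\label{claim:typical}
  A.a.s.\ $\xi_i=O(n^{-1/3})$ for all $i\leq t$.
\end{claim}

\begin{proof}
  Fix a set $X$ of $k\leq L$ vertices and let $Y_i=|N^*_{\Gamma_i}(X)|$. A common
  neighbour is lost in step $i$ exactly when $F_i$ contains one of its $k$ edges
  to $X$. By Claim~\ref{claim:step}(2) and~(3), this has conditional probability
  $k\alpha_i+O(\xi_{i-1}/n)$. On the other hand,
  \[ p_i^k/p_{i-1}^k=(1-\alpha_i)^k=1-k\alpha_i+O(n^{-2}). \]
  As $Y_{i-1}\leq n$ and $p_i\geq\epsilon$, the sequence $Y_i/p_i^k$ therefore
  has drift $O(\xi_{i-1})$ in step $i$. It starts at $n-k$. Its increments are
  $O(1)$, because $|Y_i-Y_{i-1}|\leq k\Delta$ and $\alpha_i=O(1/n)$. By
  Lemma~\ref{lemma:azuma}, there is a constant $C$ such that a.a.s., for all $X$
  and $i$,
  \[ |Y_i-p_i^kn|\leq|Y_i/p_i^k-n|\leq L+n^{2/3}+C\sum_{j<i}\xi_j. \]
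  Thus $\xi_i\leq 2n^{-1/3}+\frac Cn\sum_{j<i}\xi_j$ for all $i$, and induction
  gives $\xi_i\leq 2n^{-1/3}(1+C/n)^i\leq 2e^{2C}n^{-1/3}$.
\end{proof}

Call a random variable a \emph{local count} for step $i$ if, given the earlier
steps, it is the number of $a\in V(G_i)$ that satisfy a condition depending only
on $a$ and the restriction of $g$ to $D(a)$. By Lemma~\ref{lemma:local}(ii),
interchanging two values of $g$ changes a local count by at most $2L$. So
Lemma~\ref{lemma:perm} applies to it, conditionally on the first $i-1$ steps.

\begin{claim}\label{claim:balance}
  A.a.s.\ every $T_i$ has size at most $3\delta n$, and every vertex lies in at
  most $3\delta n$ of the sets $T_i$.
\end{claim}

\begin{proof}
  The size of $T_i$ is a local count, with conditional expectation at most
  $(\delta+O(\xi_{i-1}))n$ by Claim~\ref{claim:step}(1). For a fixed vertex $v$,
  the number of $j\leq i$ with $v\in T_j$ has drift at most
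  $\delta+O(\xi_{i-1})$ in step $i$. Now use Lemmas~\ref{lemma:azuma}
  and~\ref{lemma:perm}, Claim~\ref{claim:typical}, and $t\leq2n$.
\end{proof}

\subsection{Partners in the unused graph}

Let $1\leq i\leq t$, let $u\in V$, and let $X\subseteq V$ with $|X|\leq\Delta$.
We call $w\in V$ a \emph{partner} for $(i,u,X)$ if all the pairs
\begin{equation}\label{eq:partner}
  wx\quad(x\in X)\qquad\text{and}\qquad uy\quad(y\in N_{F_i}(w))
\end{equation}
are edges of $R$. These are the edges needed to exchange $u$ and $w$ when $X$ is
the neighbourhood of $u$.

\begin{claim}\label{claim:partners}
  A.a.s.\ every triple $(i,u,X)$ has at least $\epsilon^{2\Delta}n/2$ partners.
\end{claim}

\begin{proof}
  Fix the triple. For $i-1\leq j\leq t$, let $Y_j$ be the number of $w$ for which
  all pairs in~\eqref{eq:partner} are edges of $\Gamma_j$. Then $Y_{i-1}$ is a
  local count for step $i$ (put $w=g(a)$). Summing Claim~\ref{claim:step}(4) over
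  the common neighbours of $X$ in $\Gamma_{i-1}$ other than $u$, we see that its
  conditional expectation is at least $(p_{i-1}^{2\Delta}-O(\xi_{i-1}))n$. By
  Lemma~\ref{lemma:perm} and Claim~\ref{claim:typical}, a.a.s.\
  $Y_{i-1}\geq(1-o(1))p_{i-1}^{2\Delta}n$ for all triples.

  Each step deletes $O(1)$ edges meeting $X\cup\{u\}$, and each pair occurs
  in~\eqref{eq:partner} for $O(1)$ vertices $w$. Hence $|Y_j-Y_{j-1}|=O(1)$ for
  $j\geq i$, and in particular $Y_i/p_i^{2\Delta}\geq(1-o(1))n$.

  For $j>i$, the graph $F_i$ is known before step $j$, and each $w$ counted by
  $Y_{j-1}$ relies on at most $2\Delta$ edges of $\Gamma_{j-1}$. By
  Claim~\ref{claim:step}(2), it is lost in step $j$ with conditional probability
  at most $2\Delta\alpha_j+O(\xi_{j-1}/n)$. As in the proof of
  Claim~\ref{claim:typical}, the sequence $Y_j/p_j^{2\Delta}$ therefore has
  increments $O(1)$ and drift at least $-O(\xi_{j-1})$ for $j>i$. By
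  Lemma~\ref{lemma:azuma} and Claim~\ref{claim:typical}, a.a.s.\
  $Y_t\geq(1-o(1))p_t^{2\Delta}n\geq\epsilon^{2\Delta}n/2$ for all triples.
\end{proof}

\subsection{Phase II: removing the faults}

Fix an outcome of Phase I that satisfies Claims~\ref{claim:balance}
and~\ref{claim:partners}. The rest of the proof is deterministic. We modify
copies $F_i'$ of the graphs $G_i$ and enlarge sets $U_i\subseteq V$, starting
from $F_i'=F_i$ and $U_i=T_i$. We maintain the following properties, all of
which hold at the start:
\begin{enumerate}[(P1)]
  \item $F_i'\subseteq F_i\cup R$, and $F_i'$ differs from $F_i$ only on pairs
    contained in $U_i$;
  \item no edge of $R$ lies in two of the graphs $F_i'$;
  \item no vertex lies in more than $\sqrt\delta\,n+1$ of the sets $U_i$.
\end{enumerate}
An edge of $R$ is \emph{occupied} if it currently lies in some $F_j'$. A vertex
is \emph{busy} if it currently lies in at least $\sqrt\delta\,n$ of the sets
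$U_j$.

We go through all pairs $(i,u)$ with $u\in S_i$, in any order. Let $X$ be the
current neighbourhood of $u$ in $F_i'$. Since $N_{F_i}[u]\subseteq T_i$,
property (P1) gives $X\cup\{u\}\subseteq U_i$. Choose a partner $w$ for
$(i,u,X)$ such that
\begin{enumerate}[(a)]
  \item $N_{F_i}[w]$ contains no vertex of $U_i$ and no busy vertex;
  \item none of the edges in~\eqref{eq:partner} is occupied.
\end{enumerate}
Exchange the vertices $u$ and $w$ in $F_i'$, and add $N_{F_i}[w]$ to $U_i$. By (a)
and (P1), before the exchange $w$ has the same neighbours in $F_i'$ as in $F_i$,
and $u$ is not one of them. So the exchange replaces the edges at $u$ and $w$ by
exactly the edges in~\eqref{eq:partner}. The result is again a copy of $G_i$,
and (P1)--(P3) are preserved.

It remains to see that $w$ exists. Each $U_j$ is enlarged at most $|S_j|$ times,
so
\[ |U_j|\leq(\Delta+2)|T_j|\leq3(\Delta+2)\delta n\leq(\Delta+2)\sqrt\delta\,n. \]
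As $t\leq2n$, there are at most $6(\Delta+2)\sqrt\delta\,n$ busy vertices. Hence
(a) excludes at most $7(\Delta+1)(\Delta+2)\sqrt\delta\,n$ choices of $w$. Next,
$F_j$ has no edge in $R$, so by (P1) every occupied edge of $F_j'$ is contained
in $U_j$. By (P3), every vertex is then incident with at most
$\Delta(\sqrt\delta\,n+1)$ occupied edges, so (b) excludes at most
$2\Delta^2(\sqrt\delta\,n+1)$ choices. Altogether we exclude at most
$46\Delta^2\sqrt\delta\,n<\epsilon^{2\Delta}n/2$ vertices, and
Claim~\ref{claim:partners} supplies $w$.

At the end, every edge of $F_i$ that meets $S_i$ has been removed from $F_i'$,
and only edges of $R$ have been inserted. Thus $F_i'\subseteq(F_i-S_i)\cup R$ for
all $i$. By~\eqref{eq:disjoint} and (P2), the copies $F_1',\dotsc,F_t'$ are
pairwise edge-disjoint. This proves Theorem~\ref{thm:main}, and with it
Theorem~\ref{thm:flm}.\qed

\section{Proof of Lemma~\ref{lemma:local}}\label{sec:local}

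Let $m:=\lceil2(\Delta+1)\epsilon^{-\Delta}/\delta\rceil$ and
$L:=m(\Delta m+1)^{\Delta^2+1}$. Colour $V(G)$ greedily with the colours
$0,\dotsc,\Delta^2$ so that vertices at distance one or two get different
colours. Split the colour classes into \emph{blocks} of size at most $m$, using
at most $n/m+\Delta^2+1$ blocks in total. Fix an ordering of $V(G)$ in which the
colours are non-decreasing.

Given $H$, we construct a permutation $\pi$ of $V(G)$ that maps each block to
itself. Go through the vertices $x$ in order. Call a vertex $b$ in the block of
$x$ \emph{free} if it is not yet an image under $\pi$. Let $\pi(x)$ be the first
free $b$ such that
\begin{equation}\label{eq:rule}
  b\,\pi(y)\in E(H)\quad\text{for every $y\in N_G(x)$ that precedes $x$.}
\end{equation}
If there is none, we say that $x$ \emph{fails}, and let $\pi(x)$ be the first
free vertex. Put $F(H):=\pi(G)$ and $S(H):=\{\pi(x)\mid x\text{ fails}\}$.
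Property~(i) is immediate from~\eqref{eq:rule}.

Call two blocks adjacent if $G$ has an edge between them, so that each block is
adjacent to at most $\Delta m$ others. Let $D(a)$ be the union of the blocks at
distance at most $\Delta^2+1$ from the block of $a$. Then (ii) holds. The images
and failures in a block $B$ depend only on the images in the adjacent blocks of
smaller colour, and on the edges of $H$ between those blocks and $B$. By
induction on $c$, the images and failures in a block of colour $c$ are therefore
determined by the restriction of $H$ to the blocks at distance at most $c$ from
it. The closed neighbourhood of $a$ in $F(H)$ lies in the block of $a$ and the
adjacent blocks. The images and failures in these blocks determine this
neighbourhood and whether it meets $S(H)$. This gives~(iii).

For (iv), let $H\sim G(n,p)$ with $p\geq\epsilon$. When $x$ is processed, reveal
the pairs $b\,\pi(y)$ in~\eqref{eq:rule} for all free $b$. No pair is revealed
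twice. Indeed, its end of smaller colour determines $y$, its other end
determines the block of $x$, and $y$ has at most one neighbour in each block.
So if $s$ vertices in the block of $x$ are free, then each
satisfies~\eqref{eq:rule} independently with probability at least
$\epsilon^\Delta$, and $x$ fails with probability at most
$(1-\epsilon^\Delta)^s$. Within a block $B$, the number $s$ takes each of the
values $|B|,\dotsc,1$ once. The expected number of failures in $B$ is thus at
most $\sum_{s\geq1}(1-\epsilon^\Delta)^s\leq\epsilon^{-\Delta}$. Since
$|T(H)|\leq(\Delta+1)|S(H)|$, we conclude that
\[ \e|T(H)|\leq(\Delta+1)\epsilon^{-\Delta}\Bigl(\frac nm+\Delta^2+1\Bigr)
   \leq\delta n \]
for large $n$.\qed

\begin{thebibliography}{99}

\bibitem{abhp}
P.~Allen, J.~B\"ottcher, J.~Hladk\'y, and D.~Piguet,
Packing degenerate graphs,
\emph{Adv. Math.} 354 (2019), 106739.

\bibitem{blm}
P.~Bastide, C.~Legrand-Duchesne, and A.~M\"uyesser,
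Random embeddings of bounded degree trees with optimal spread,
arXiv:2409.06640.

\bibitem{survey}
J.~B\"ottcher,
Graph and hypergraph packing,
in \emph{Proc. Int. Cong. Math. 2022}, Vol.~6, EMS Press, 4542--4566.

\bibitem{bhpt}
J.~B\"ottcher, J.~Hladk\'y, D.~Piguet, and A.~Taraz,
An approximate version of the Tree Packing Conjecture,
\emph{Israel J. Math.} 211 (2016), 391--446.

\bibitem{ej}
S.~Ehard and F.~Joos,
A short proof of the blow-up lemma for approximate decompositions,
\emph{Combinatorica} 42 (2022), 771--819.

\bibitem{flm}
A.~Ferber, C.~Lee, and F.~Mousset,
Packing spanning graphs from separable families,
\emph{Israel J. Math.} 219 (2017), 959--982.

\bibitem{gl}
A.~Gy\'arf\'as and J.~Lehel,
Packing trees of different order into $K_n$,
in \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18,
North-Holland, 1978, 463--469.

\bibitem{jkko}
F.~Joos, J.~Kim, D.~K\"uhn, and D.~Osthus,
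Optimal packings of bounded degree trees,
\emph{J. Eur. Math. Soc.} 21 (2019), 3573--3647.

\bibitem{kmp}
T.~Kelly, A.~M\"uyesser, and A.~Pokrovskiy,
Optimal spread for spanning subgraphs of Dirac hypergraphs,
arXiv:2308.08535.

\bibitem{kkot}
J.~Kim, D.~K\"uhn, D.~Osthus, and M.~Tyomkyn,
A blow-up lemma for approximate decompositions,
\emph{Trans. Amer. Math. Soc.} 371 (2019), 4655--4742.

\bibitem{mcdiarmid}
C.~McDiarmid,
On the method of bounded differences,
in \emph{Surveys in Combinatorics 1989}, Cambridge Univ. Press, 148--188.

\bibitem{mrs}
S.~Messuti, V.~R\"odl, and M.~Schacht,
Packing minor-closed families of graphs into complete graphs,
\emph{J. Combin. Theory Ser. B} 119 (2016), 245--265.

\bibitem{rr}
V.~R\"odl and A.~Ruci\'nski,
Perfect matchings in $\epsilon$-regular graphs and the blow-up lemma,
\emph{Combinatorica} 19 (1999), 437--452.

\bibitem{ss}
N.~Sauer and J.~Spencer,
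Edge disjoint placement of graphs,
\emph{J. Combin. Theory Ser. B} 25 (1978), 295--302.

\bibitem{wilson}
R.~M.~Wilson,
Decompositions of complete graphs into subgraphs isomorphic to a given graph,
in \emph{Proc. Fifth British Combinatorial Conference}, Congr. Numer. 15 (1976),
647--659.

\end{thebibliography}

\end{document}
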